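\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Ass}{\mathcal{A}\mathit{ss}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\cin}{\mathsf{in}}
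\newcommand{\cout}{\mathsf{out}}

\title{Roots, charges and formality of cyclic operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cyclic operad becomes an ordinary operad when one leg of each operation is chosen as the root. We determine, in characteristic zero, when formality of the ordinary operad implies formality of the cyclic one. For colored cyclic operads with a prescribed set of profiles, the implication holds exactly when the colors carry a \emph{charge}: a function whose values add up to one on every profile. The proof averages over all roots, using the charge as a system of weights.

We give three applications. (1) The implication fails for uncolored cyclic operads. (2) For dioperads it holds exactly when the permitted biarities lie on a line through $(1,1)$ other than the diagonal. (3) A central extension of the Ptolemy groupoids gives a topological cyclic operad which is formal as an operad and is not formal as a cyclic operad.
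\end{abstract}

{\small\tableofcontents}

\setcounter{section}{-1}
\renewcommand{\theequation}{\Alph{equation}}

\section{Introduction}

\subsection{Motivation}

Many operads of geometric origin are cyclic in the sense of Getzler and Kapranov~\cite{GK}: the output of an operation can be exchanged with any input. For such an operad the word ``formal'' has two meanings, according to whether the quasi-isomorphisms are required to respect this symmetry. The cyclic version is the one needed for calculations with graphs of higher genus. Giansiracusa and Salvatore point out that ordinary formality does not suffice for their application to handlebody groups~\cite{GS}.

So far the two properties have been established separately. For the framed little disks, ordinary formality~\cite{Sev} was followed by proofs of cyclic formality in~\cite{GS}, \cite{RS} and~\cite{Mer}. General formality criteria for cyclic operads are given in~\cite{GNPR}. Willwacher~\cite{Wil} compares cyclic and ordinary mapping spaces by means of right modules; see also~\cite{ACP}. To our knowledge, these works leave the following question unanswered.
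\begin{quote}
\emph{In characteristic zero, is a cyclic operad formal as soon as its underlying operad is formal?}
\end{quote}
The same question arises for dioperads~\cite{Gan}. Khoroshkin~\cite{Kh} showed that rerooting turns a dioperad into a $2$-colored operad, and that this construction detects Koszulness.

There are reasons to expect a positive answer. A commutative dg algebra is formal whenever it is formal as an associative algebra, by a theorem of Saleh~\cite{Sal}. Campos, Petersen, Robert-Nicoud and Wierstra extended this from formality to quasi-isomorphism types~\cite{CPRW}. Moreover, the extra symmetry of a cyclic operad is given by finite groups, so one may hope to average over it.

However, averaging uniformly over the legs is not compatible with composition. In a tree with two trivalent vertices, half of the legs lie beyond the inner edge, whereas that edge is only one of the three legs of a vertex. We show that this discrepancy is exactly what decides the question.

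\subsection{Main Results}

We work with cyclic operads whose legs are colored by a set with an involution $c\mapsto\bar c$. A leg of color $c$ can be glued to a leg of color $\bar c$. One color gives the usual cyclic operads, and two exchanged colors give dioperads. The underlying colored operad of $\cP$ is denoted by $\Psi(\cP)$.

A \emph{profile} is a multiset of at least two colors. A \emph{coloring rule} $\fc$ is a set of profiles which is closed under gluing and contains every pair $(c,\bar c)$. A \emph{charge} for $\fc$ is a function $w$ from the colors to the ground field such that
\[
w(c_1)+\dots+w(c_n)=1\qquad\text{for all }(c_1,\dots,c_n)\in\fc .
\]

\begin{theorem}[see Theorems~\ref{thm:descent} and~\ref{thm:converse}]\label{thm:main}
Over a field of characteristic zero, the following conditions on a coloring rule $\fc$ are equivalent.
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt,topsep=2pt]
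\item The rule $\fc$ admits a charge.
\item Let $\cP$ and $\cQ$ be cyclic operads with homology supported on $\fc$, and let $\varphi\colon H(\cP)\to H(\cQ)$ be an isomorphism of cyclic operads. If $\varphi$ is induced by a zigzag of quasi-isomorphisms between $\Psi(\cP)$ and $\Psi(\cQ)$, then it is induced by such a zigzag between $\cP$ and $\cQ$.
\item Every cyclic operad $\cP$ with homology supported on $\fc$ and with $\Psi(\cP)$ formal is itself formal.
\end{enumerate}
\end{theorem}

One explicit cyclic operad, suitably colored, violates (iii) for every rule without a charge. With one color there is no charge as soon as an operation with three legs is permitted. The answer to the question above is therefore negative. For dioperads both answers occur.

\begin{theorem}[see Corollary~\ref{cor:diop}]
Let $\fc$ be a coloring rule for dioperads, viewed as a set of biarities. Formality of $\Psi(\cP)$ implies formality of $\cP$ for all dioperads with homology supported on $\fc$ if and only if $\fc$ lies on a line through $(1,1)$ different from the diagonal.
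\end{theorem}

The counterexample used for Theorem~\ref{thm:main} has operations with two legs. Such operations can be avoided, and the failure already occurs among topological operads.

\begin{theorem}[see Theorem~\ref{thm:ptolemy}]
There is an uncolored cyclic operad in topological spaces, whose operations have at least three legs and whose path components are homotopy circles, with the following property. Its rational chains are formal as an operad and are not formal as a cyclic operad.
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec:recollection} fixes conventions and recalls homotopy transfer. In Section~\ref{sec:descent} we use a charge to retract the rooted deformation complex onto the cyclic one, which proves (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is the special case $\cQ=H(\cP)$. Section~\ref{sec:twist} constructs the counterexample that proves (iii)$\Rightarrow$(i). Section~\ref{sec:examples} treats one color, dioperads and the topological example.

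\renewcommand{\theequation}{\thesubsection.\arabic{equation}}

\section{Cyclic operads -- recollection}\label{sec:recollection}

The ground field $\kk$ has characteristic zero. Differentials have degree $-1$, and the Koszul sign rule is in force.

\subsection{Colors and roots}

Fix a set $C$ with an involution. A \emph{colored set} is a finite set $I$ with $|I|\geq2$ and a map $c\colon I\to C$. Its isomorphism class is its profile. If $a\in I$ and $b\in J$ have opposite colors, we can glue $I$ and $J$ to obtain
\[
K=(I\setminus a)\sqcup(J\setminus b),\qquad |K|-2=(|I|-2)+(|J|-2).
\]

\begin{definition}
A \emph{cyclic operad} $\cP$ assigns a chain complex $\cP((I))$ to every colored set, functorially in color-preserving bijections. It has chain maps
\[
\circ_{a,b}\colon\cP((I))\otimes\cP((J))\to\cP((K))
\]
which are equivariant and associative, and satisfy $f\circ_{a,b}g=(-1)^{|f||g|}g\circ_{b,a}f$. Units are not part of the structure. We say that $\cP$ is \emph{supported on} $\fc$ if $\cP((I))=0$ for $I\notin\fc$.
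\end{definition}

The underlying operad $\Psi(\cP)$ has a copy of $\cP((I))$ for every choice of a root $r\in I$. The inputs are $I\setminus r$, and the output has color $\overline{c(r)}$. Its compositions glue the root of one operation to an input of another. For $C=\{\cin,\cout\}$, with the two colors exchanged, a cyclic operad is a dioperad and $\Psi$ is the functor of~\cite{Kh}.

Given an uncolored cyclic operad $\cP$ and a rule $\fc$, put $\Theta_\fc(\cP)((I))=\cP((I))$ for $I\in\fc$, and $\Theta_\fc(\cP)((I))=0$ otherwise. This is a $C$-colored cyclic operad. The construction and the term ``coloring rule'' come from the two-color case in~\cite{Kh}. The same recipe applies to ordinary operads, commutes with $\Psi$, and preserves quasi-isomorphisms.

An operad or cyclic operad is \emph{formal} if a zigzag of quasi-isomorphisms connects it to its homology. After composing with an automorphism of the homology, we may assume that the zigzag induces the identity.

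\subsection{Homotopy transfer}

Our trees are unrooted, and the two halves of each inner edge have opposite colors. We write $L(T)$ for the set of legs of $T$. The \emph{weight} of $T$ is its number of inner edges. Let $\det T$ be the tensor product, over the inner edges, of lines of degree one.

Let $\cH$ be a collection of graded vector spaces $\cH((I))$, functorial in $I$. Put
\[
\cH(T)=\det T\otimes\bigotimes_{v}\cH((v)),
\]
where $((v))$ refers to the half-edges at the vertex $v$. Let $\fg^{\cyc}$ be the graded space of families of maps
\[
f_T\colon\cH(T)\to\cH((L(T))),
\]
indexed by the trees of positive weight and natural under isomorphisms of trees. It is the product of its weight components. It carries the pre-Lie product
\begin{equation}\label{eq:star}
(f\star g)_T=\sum_{S\subset T}f_{T/S}\circ g_S .
\end{equation}
The sum runs over the proper subtrees $S$ of positive weight, and $g_S$ acts on the factors belonging to $S$. The commutator of $\star$ is a Lie bracket, and it adds weights.

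The same definition with rooted trees $(T,r)$, where $r\in L(T)$, gives a pre-Lie algebra $\fg^{\rt}$. Its elements are families $f_{T,r}\colon\cH(T)\to\cH((L(T)))$. In~\eqref{eq:star} the tree $T/S$ keeps the root $r$, and $S$ is rooted at its leg $\pi_S(r)$ that points towards $r$. Forgetting the root defines an injective morphism
\[
\iota\colon\fg^{\cyc}\to\fg^{\rt},\qquad(\iota f)_{T,r}=f_T .
\]

We use the following standard result.

\begin{theorem}\label{thm:transfer}
Let $\cP$ be a cyclic operad and let $\cH=H(\cP)$. An equivariant contraction of $\cP$ onto $\cH$ determines an element $m_\cP\in\fg^{\cyc}$ of degree $-1$ with $m_\cP\star m_\cP=0$.

An isomorphism $\varphi\colon H(\cP)\to H(\cQ)$ is induced by a zigzag of quasi-isomorphisms if and only if, after identifying the homologies by $\varphi$, we have
\[
m_\cQ=e^{\ad\lambda}(m_\cP)\qquad\text{for some }\lambda\in\fg^{\cyc}\text{ of degree }0.
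\]
The same statements hold for colored operads, with $\fg^{\rt}$ in place of $\fg^{\cyc}$.
\end{theorem}

Indeed, operads and cyclic operads are algebras over Koszul operads colored by a groupoid \cite{vdL,Ward,KW}. The Koszul complexes split over trees, so coloring the edges does not affect them. Theorem~\ref{thm:transfer} then combines homotopy transfer~\cite[\S10.3]{LV}, the equivalence between zigzags and $\infty$-quasi-isomorphisms~\cite[\S11.4]{LV}, and the description of $\infty$-isotopies as exponentials~\cite{DSV}.

The component $(m_\cP)_T$ is a sum over the orders of composition along $T$, and this formula makes no reference to a root. Using the same contraction for $\cP$ and $\Psi(\cP)$, we therefore have
\begin{equation}\label{eq:iota}
m_{\Psi(\cP)}=\iota(m_\cP).
\end{equation}

\subsection{Lifting along quasi-isomorphisms}

Call a cyclic operad $\cF$ \emph{triangular} if it is free as a graded cyclic operad, and its generators are divided into stages so that the differential of each generator involves only earlier stages. The next lemma is standard; compare~\cite{GNPR}.

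\begin{lemma}\label{lem:lift}
Let $\cP$ be formal and let $\cF$ be triangular. For every morphism $\cF\to H(\cP)$ there is a morphism $\cF\to\cP$ inducing the same map on homology.
\end{lemma}

\begin{proof}
It suffices to move a morphism $\cF\to\cQ'$ backwards along a quasi-isomorphism $\psi\colon\cQ\to\cQ'$. Put
\[
\cQ''=\bigl\{(q,\omega)\in\cQ\times(\cQ'\otimes\kk[t,dt])\ :\ \omega|_{t=0}=\psi(q)\bigr\}.
\]
The maps $p_0(q,\omega)=q$ and $p_1(q,\omega)=\omega|_{t=1}$ are surjective quasi-isomorphisms of cyclic operads. The maps $\psi p_0$ and $p_1$ agree on homology.

We lift along $p_1$, one stage at a time. For a generator $x$, the element $dx$ has already been lifted to a cycle $z$. Choose a preimage $y$ of the image of $x$. Then $z-dy$ is a cycle in the acyclic complex $\ker p_1$, so $y$ can be corrected to satisfy $dy=z$. Averaging over the permutations of the legs makes these choices equivariant. Finally, compose the lift with $p_0$.
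\end{proof}

\section{From \emph{rooted} equivalences to \emph{cyclic} equivalences}\label{sec:descent}

Throughout this section $w$ is a charge for $\fc$, and $\cH$ is supported on $\fc$. We write $w(r)$ for $w(c(r))$. Since $(c,\bar c)\in\fc$, we have $w(c)+w(\bar c)=1$.

\subsection{The averaging map $\rho$}

Only trees whose vertex profiles all lie in $\fc$ contribute to $\fg^{\cyc}$ and $\fg^{\rt}$. The legs of any subtree of such a tree again form a profile in $\fc$.

\begin{lemma}\label{lem:conservation}
Let $S$ be a subtree of such a tree $T$, and let $\ell$ be a leg of $S$. Then
\[
\sum_{r\in L(T),\ \pi_S(r)=\ell}w(r)=w(\ell).
\]
\end{lemma}

\begin{proof}
If $\ell$ is a leg of $T$, the sum has the single term $r=\ell$. Otherwise $\ell$ is one half of an inner edge, whose other half we call $\ell'$. The part of $T$ beyond this edge is a subtree. Its legs are $\ell'$ and the legs $r$ in the sum. Hence the sum equals $1-w(\ell')=w(\ell)$.
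\end{proof}

Define a map preserving degree and weight by
\[
\rho\colon\fg^{\rt}\to\fg^{\cyc},\qquad(\rho f)_T=\sum_{r\in L(T)}w(r)\,f_{T,r}.
\]
The family $\rho f$ is natural under isomorphisms of unrooted trees, because these preserve colors.

\begin{proposition}\label{prp:retract}
For $g\in\fg^{\cyc}$ and $f\in\fg^{\rt}$ we have
\[
\rho(\iota g)=g,\qquad\rho(f\star\iota g)=\rho f\star g,\qquad\rho(\iota g\star f)=g\star\rho f .
\]
\end{proposition}

\begin{proof}
The first identity holds because the charges of the legs of $T$ add up to one. For the second,
\[
\rho(f\star\iota g)_T=\sum_S\sum_{r\in L(T)}w(r)\,f_{T/S,r}\circ g_S=\sum_S(\rho f)_{T/S}\circ g_S ,
\]
since $T$ and $T/S$ have the same legs. For the third, Lemma~\ref{lem:conservation} gives
\[
\rho(\iota g\star f)_T=\sum_S\sum_{r\in L(T)}w(r)\,g_{T/S}\circ f_{S,\pi_S(r)}
=\sum_S g_{T/S}\circ\sum_{\ell\in L(S)}w(\ell)\,f_{S,\ell}.
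\]
The last expression is $(g\star\rho f)_T$.
\end{proof}

\subsection{Descent of quasi-isomorphisms}

It is a principle of~\cite{CPRW} that a Lie subalgebra which is a retract as a module detects gauge equivalence. We include the short argument in our setting.

\begin{theorem}\label{thm:descent}
If $\fc$ admits a charge, then conditions {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
Identify $H(\cP)$ with $H(\cQ)$ by $\varphi$, and identify $\fg^{\cyc}$ with its image under $\iota$. Put $\fk=\ker\rho$. By Proposition~\ref{prp:retract},
\[
\fg^{\rt}=\fg^{\cyc}\oplus\fk,\qquad[\fg^{\cyc},\fk]\subset\fk,
\]
and this decomposition holds weight by weight. By Theorem~\ref{thm:transfer} and~\eqref{eq:iota}, we have $m_\cQ=e^{\ad\lambda}(m_\cP)$ for some $\lambda\in\fg^{\rt}$ of degree zero.

In the pro-unipotent group of degree-zero elements we can write
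\[
e^\lambda=e^\kappa e^\mu,\qquad\kappa\in\fk,\quad\mu\in\fg^{\cyc}.
\]
Indeed, suppose that this holds in weights less than $n$. The error in weight $n$ is central modulo higher weights. Adding its two components to $\kappa$ and $\mu$ removes it. The process converges because the algebras are products over the weights.

Put $m=e^{\ad\mu}(m_\cP)\in\fg^{\cyc}$. Then
\[
m_\cQ-m=[\kappa,m]+\tfrac12[\kappa,[\kappa,m]]+\dots
\]
Suppose that $[\kappa,m]\neq0$, and let $y$ be its nonzero component of lowest weight. Then $y\in\fk$. Since $\kappa$ has positive weight, $y$ is also the lowest component of $m_\cQ-m$, so $y\in\fg^{\cyc}$. This contradicts $\fg^{\cyc}\cap\fk=0$.

Hence $[\kappa,m]=0$ and $m_\cQ=e^{\ad\mu}(m_\cP)$. Theorem~\ref{thm:transfer} now gives (ii). To obtain (iii), take $\cQ=H(\cP)$ and $\varphi=\mathrm{id}$.
\end{proof}

\section{Twisting a cyclic operad by the number of legs}\label{sec:twist}

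We construct uncolored cyclic operads $\cP^s$ for $s\in\kk$. The operad $\cP^0$ is a semidirect product in the sense of~\cite{SW}. It describes commutative algebras with a derivation whose square is null-homotopic. The parameter $s$ adds a term proportional to $|I|-2$ to the relation satisfied by the homotopy.

\subsection{The cyclic operads $\cP^s$}

Consider the dg algebra
\[
U=\kk\langle\Delta,u\rangle/(u^2,\ \Delta u+u\Delta),\qquad|\Delta|=1,\quad|u|=3,\qquad d\Delta=0,\quad du=\Delta^2 .
\]
It has a basis consisting of the elements $\Delta^k$ and $\Delta^ku$, with $d(\Delta^ku)=(-1)^k\Delta^{k+2}$. Therefore the map $U\to\Lambda(\Delta)$ to the exterior algebra, which sends $u$ to zero, is a quasi-isomorphism.

Let $\gamma$ be an exterior variable of degree $3$. For a finite set $I$ put
\[
A_I=\Lambda(\gamma)\otimes U^{\otimes I},\qquad
\Delta_I=\sum_{i\in I}\Delta_i,\qquad
u_I=\sum_{i\in I}u_i-s(|I|-2)\gamma .
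\]
Odd elements in different tensor factors anticommute. Consequently
\[
du_I=\Delta_I^2,\qquad u_I^2=0,\qquad\Delta_Iu_I+u_I\Delta_I=0,
\]
so that $\Delta_I$ and $u_I$ define a morphism of dg algebras $U\to A_I$. Set
\[
\cP^s((I))=\kk\otimes_UA_I=A_I/(\Delta_IA_I+u_IA_I).
\]
This is a right dg module over $A_I$, generated by the class $e_I$ of $1$.

\begin{lemma}\label{lem:free}
For every $a\in I$, the module $\cP^s((I))$ is free over $A_{I\setminus a}$ on the generator $e_I$.
\end{lemma}

\begin{proof}
Filter $A_I$ by the degree of its $a$-th factor. The leading terms of $\Delta_I$ and $u_I$ are $\Delta_a$ and $u_a$. Hence multiplication $U\otimes A_{I\setminus a}\to A_I$ is an isomorphism on the associated graded spaces, and so is an isomorphism. Now apply $\kk\otimes_U-$.
\end{proof}

We may therefore define compositions by
\begin{equation}\label{eq:glue}
(e_I\alpha)\circ_{a,b}(e_J\beta)=e_K\,\alpha\beta,\qquad\alpha\in A_{I\setminus a},\quad\beta\in A_{J\setminus b}.
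\end{equation}

\begin{proposition}
Formula~\eqref{eq:glue} makes $\cP^s$ a cyclic operad.
\end{proposition}

\begin{proof}
The compositions are equivariant chain maps. They are symmetric because $A_{I\setminus a}$ and $A_{J\setminus b}$ commute in $A_K$, in the graded sense. For the same reason they are linear over these two algebras.

We claim that, for $\xi\in\{\Delta,u\}$,
\begin{equation}\label{eq:balance}
(-1)^{|g|}(f\xi_a)\circ_{a,b}g+f\circ_{a,b}(g\xi_b)=0 .
\end{equation}
Write $f=e_I\alpha$ and $g=e_J\beta$ as in~\eqref{eq:glue}. Put $\xi'=\xi_I-\xi_a$ and $\xi''=\xi_J-\xi_b$. Then $e_I\xi_a=-e_I\xi'$ and $e_J\xi_b=-e_J\xi''$. The left side of~\eqref{eq:balance} thus equals
\[
-(-1)^{|\alpha|+|\beta|}\,e_K(\xi'+\xi'')\alpha\beta .
\]
The quantity $|I|-2$ is additive under gluing, so $\xi'+\xi''=\xi_K$. This proves the claim.

Now consider a tree with three vertices. Both ways of composing along it are linear over $\gamma$ and over the operators on the outer legs. Both satisfy~\eqref{eq:balance} along each of the two inner edges. These rules reduce every triple of operations to the triple of generators $e$. Indeed, Lemma~\ref{lem:free} clears one inner leg of the middle operation, \eqref{eq:balance} clears the other, and Lemma~\ref{lem:free} then clears the inner legs of the two end operations. On the triple of generators both composites equal $e$. Hence composition is associative.
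\end{proof}

For a two-element set $I$, gluing $e_I$ to a leg only renames that leg. Thus gluing the operation $e\,\xi_{\mathrm{outer}}$ to the leg $i$ of $f$, along its other leg, gives $f\xi_i$.

\subsection{Formality after the choice of a root}

\begin{proposition}\label{prp:rootedformal}
The cyclic operad $\cP^0$ is formal, and $\Psi(\cP^1)\cong\Psi(\cP^0)$. In particular, $\Psi(\Theta_\fc(\cP^1))$ is formal for every rule $\fc$.
\end{proposition}

\begin{proof}
Repeat the construction with $\Lambda(\Delta)$ in place of $U$ and with the single relation $e_I\Delta_I=0$. This gives a cyclic operad with zero differential. Sending every $u_i$ to zero defines a morphism from $\cP^0$ to it. By Lemma~\ref{lem:free} this morphism is a tensor product of copies of $U\to\Lambda(\Delta)$ and the identity of $\Lambda(\gamma)$. It is therefore a quasi-isomorphism.

For a root $r\in I$, define an automorphism of the dg algebra $A_I$ which fixes $\gamma$ and the $\Delta_i$, and acts by
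\[
u_r\mapsto u_r-\gamma,\qquad u_i\mapsto u_i+\gamma\quad(i\neq r).
\]
It sends $\sum_iu_i-(|I|-2)\gamma$ to $\sum_iu_i$, so it induces an isomorphism $\cP^1((I))\to\cP^0((I))$.

In a composition of rooted operations, every surviving leg keeps its role as a root or an input. Only surviving legs appear in~\eqref{eq:glue}. The isomorphisms therefore form a morphism of operads $\Psi(\cP^1)\to\Psi(\cP^0)$. The last assertion follows by applying $\Theta_\fc$.
\end{proof}

\subsection{The obstruction to cyclic formality}

\begin{theorem}\label{thm:converse}
If $\Theta_\fc(\cP^1)$ is formal, then $\fc$ admits a charge. Consequently, condition {\rm(iii)} of Theorem~\ref{thm:main} implies condition {\rm(i)}.
\end{theorem}

\begin{proof}
We use a triangular cyclic operad $\cF$ whose generators are subject to no symmetry conditions. For each color $c$ it has generators $D_c$ and $V_c$ of degrees $1$ and $3$. Each has an inner leg of color $\bar c$ and an outer leg of color $c$. For one colored set $I$ of each profile in $\fc$ it has generators $E_I$, $h_I$, $g_I$ of degrees $0$, $2$, $4$.

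Write $f\cdot_iD$ for the result of gluing $D_{c(i)}$ to the leg $i$ of $f$ along its inner leg, and similarly for $V$. Define $dD_c=dE_I=0$ and
\begin{gather*}
dV_c=D_c\cdot_{\mathrm{outer}}D,\qquad dh_I=\sum_{i\in I}E_I\cdot_iD,\\
dg_I=\sum_{i\in I}E_I\cdot_iV-\sum_{i\in I}h_I\cdot_iD .
\end{gather*}
In the sum $\sum_{i,j}(E_I\cdot_jD)\cdot_iD$ the terms with $i\neq j$ cancel in pairs, because $D$ is odd. The remaining terms give $\sum_iE_I\cdot_idV$. Hence $d^2=0$.

In the homology of $\Theta_\fc(\cP^1)$ the classes of $e\Delta_{\mathrm{outer}}^2$ and $e_I\Delta_I$ vanish. So there is a morphism from $\cF$ to this homology with
\[
D_c\mapsto[e\Delta_{\mathrm{outer}}],\qquad E_I\mapsto[e_I],\qquad V_c,\,h_I,\,g_I\mapsto0 .
\]
If $\Theta_\fc(\cP^1)$ is formal, Lemma~\ref{lem:lift} gives a morphism $\cF\to\Theta_\fc(\cP^1)$ inducing the same map on homology. There are no nonzero boundaries in degrees $0$ and $1$. The images of $D_c$ and $E_I$ are therefore exactly $e\Delta_{\mathrm{outer}}$ and $e_I$.

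By Lemma~\ref{lem:free}, the operations with two legs and of degree three have the basis $eu$, $e\gamma$, $e\Delta^3$, where the operators act on the outer leg. The equation for $dV_c$ forces
\[
V_c\mapsto e\,(u+\lambda_c\gamma+\lambda'_c\Delta^3),\qquad\lambda_c,\lambda'_c\in\kk .
\]

Now reduce the equation for $dg_I$ modulo all monomials that contain some $\Delta_i$. This kills all boundaries and all terms $h_I\cdot_iD$. In degree three, what remains of $\cP^1((I))$ is the span of $\gamma$ and the $u_i$ modulo the single relation $\sum_iu_i=(|I|-2)\gamma$. In this space $\gamma\neq0$, and the equation becomes
\[
0=\sum_{i\in I}(u_i+\lambda_{c(i)}\gamma)=\Bigl(|I|-2+\sum_{i\in I}\lambda_{c(i)}\Bigr)\gamma .
\]
This holds for every $I\in\fc$, so $w(c)=(1+\lambda_c)/2$ is a charge.

The last assertion follows from Proposition~\ref{prp:rootedformal}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

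\begin{remark}
Suppose that a graph without legs has all its vertex profiles in $\fc$. Add up a charge over all its half-edges, first vertex by vertex and then edge by edge. This shows that the graph has as many vertices as edges. A single such graph with nonzero Euler characteristic therefore rules out a charge.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Cyclic operads with one color}

With one color, the two-leg profile forces $w=1/2$. A profile with $n$ legs then requires $n=2$.

\begin{corollary}
For uncolored cyclic operads, formality of the underlying operad does not imply formality. The implication fails on every coloring rule that contains a profile with at least three legs. In particular, $\cP^1$ is not formal, although $\Psi(\cP^1)$ is formal.
\end{corollary}

The homology of $\cP^1((I))$ has dimension $2^{|I|}$. The failure is thus not caused by a lack of finiteness.

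\subsection{Dioperads}

A profile for $C=\{\cin,\cout\}$ is a biarity $(m,n)$. Write $w(\cin)=a$ and $w(\cout)=1-a$. The charge equation becomes
\[
(m-1)\,a+(n-1)(1-a)=0 .
\]
For fixed $a$ this describes a line through $(1,1)$. The line of direction $(k,l)$ arises for some $a$ exactly when $k\neq l$, namely for $a=l/(l-k)$. Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:diop}
Formality of $\Psi(\cP)$ implies formality of $\cP$ for all dioperads with homology supported on $\fc$ if and only if $\fc$ lies on a line through $(1,1)$ other than the diagonal.
\end{corollary}

\begin{example}
For the biarities $(m,1)$ the charge is concentrated on the output, and $\rho$ selects the usual root.

Suppose next that $H(\cP)$ is generated by operations of biarity $(2,p)$, as is the dioperad of homogeneous Poisson structures of degree $p$. For $p\neq2$ the values
\[
w(\cin)=\frac{p-1}{p-2},\qquad w(\cout)=-\frac1{p-2}
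\]
form a charge. So $\cP$ is formal if and only if $\Psi(\cP)$ is formal. For $p\geq3$ one of the weights is negative.

There is no charge on the diagonal, which corresponds to $p=2$. Nor is there one on the set $\bZ_{>0}\times\bZ_{>0}$ of biarities of Lie bialgebras. Each of these two rules supports a non-formal dioperad whose $2$-colored operad is formal.
\end{example}

\subsection{The extended Ptolemy operad $\cX$}

Consider planar trivalent trees with legs labeled by a set $I$, where $|I|\geq3$. Each such tree induces a cyclic order on $I$. A \emph{flip} contracts an inner edge and expands the resulting vertex in the other planar way.

Two inner edges with a common vertex are surrounded by five branches. Number these by $\bZ/5$ in cyclic order. Let $T_j$ be the tree in which the branches $j+1,j+2$ are joined and the branches $j+3,j+4$ are joined. The flips $T_j\to T_{j+2}$ form a pentagon, and their direction does not depend on where the numbering starts.

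Let $\cG((I))$ be the groupoid whose objects are these trees. It is generated by the flips, together with an automorphism $\zeta$ of each object commuting with all flips. The relations are:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item a flip followed by the flip of the new edge is the identity;
\item flips of two edges without a common vertex commute;
\item the composite $T_0\to T_2\to T_4\to T_1\to T_3\to T_0$ equals $\zeta$.
\end{itemize}
This kind of extension of the Ptolemy groupoid is familiar from quantum Teichm\"uller theory; see~\cite{FS}. Its cocycle, supported on five-valent vertices, underlies the first of Kontsevich's classes of ribbon graphs~\cite{Kon,Igu}.

Gluing trees sends flips to flips and $\zeta$ to $\zeta$. This makes $\cG$ a cyclic operad in groupoids. Let $\cX$ be its classifying space. We write $C_*(\cX)$ for the normalized chains on the nerve, with coefficients in $\kk$. It is a cyclic operad through the shuffle map.

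\begin{theorem}\label{thm:ptolemy}
Every path component of $\cX((I))$ is homotopy equivalent to a circle. The operad $\Psi(C_*(\cX))$ is formal. The cyclic operad $C_*(\cX)$ is not formal.
\end{theorem}

\begin{proof}
\textbf{First}, we identify the underlying operad. Let $\cG_0$ be the quotient of $\cG$ by $\zeta=1$. Its presentation is that of the fundamental groupoid of a disjoint union of associahedra~\cite{Sta}. So it has exactly one morphism between any two trees with the same cyclic order, and none between other trees.

Choose a root $r\in I$. Every flip then has the form $x(yz)\to(xy)z$ or the reverse. Give it the value $s_r=1$ in the first case and $s_r=-1$ in the second. If the root lies in the branch $0$, the pentagon reads
\[
(12)(34)\ \xrightarrow{-1}\ 1(2(34))\ \xrightarrow{+1}\ 1((23)4)\ \xrightarrow{+1}\ (1(23))4\ \xrightarrow{+1}\ ((12)3)4\ \xrightarrow{-1}\ (12)(34).
\]
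The total is $1$, and by rotational symmetry the same holds for every position of the root. The other two relations are clearly respected. Hence $s_r$ is a functor from $\cG((I))$ to the group $\bZ$, with $s_r(\zeta)=1$. It follows that
\[
\cG((I))\cong\cG_0((I))\times\bZ ,
\]
where $\bZ$ is viewed as a groupoid with one object. This proves the first assertion.

The functors $s_r$ are additive under composition of rooted trees. So the nerve of $\Psi(\cG)$ maps by a weak equivalence to $\Ass\times B\bZ$, with composition in $B\bZ$ given by addition. The chains of this operad are $\Ass\otimes C_*(B\bZ)$. The generator of $\bZ$ defines a quasi-isomorphism from an exterior algebra on one generator of degree one to the commutative dg algebra $C_*(B\bZ)$. Thus $\Psi(C_*(\cX))$ is formal.

\textbf{Second}, we set up an obstruction. Let $\cF$ be the triangular cyclic operad with three generators:
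\begin{itemize}[itemsep=0pt,topsep=2pt]
\item $\mu$ of degree $0$, with legs $\bZ/3$, invariant under rotation;
\item $\alpha$ of degree $1$, with legs $\bZ/4$, on which rotation acts by $-1$;
\item $\beta$ of degree $2$, with legs $\bZ/5$, subject to no symmetry condition.
\end{itemize}
Planar trivalent trees denote the corresponding composites of copies of $\mu$. Let $\alpha\circ\mu$ be obtained by gluing $\mu$ to the leg $3$ of $\alpha$, with the two new legs named $3$ and $4$. Let $\tau$ be the rotation of $\bZ/5$. Put
\[
d\alpha=(01|23)-(12|30),\qquad d\beta=\sum_{j\in\bZ/5}\tau^j(\alpha\circ\mu).
\]
Here $(01|23)$ is the tree in which the legs $0,1$ are joined and the legs $2,3$ are joined. Since $d(\alpha\circ\mu)=T_2-T_0$, we have $d^2=0$.

There is a morphism $\cF\to H(\cX)$ which sends $\mu$ to the class of the corolla and sends $\alpha,\beta$ to zero. Suppose that $C_*(\cX)$ is formal. Lemma~\ref{lem:lift} then gives chains $\mu,\alpha,\beta$ in $C_*(\cX)$ with the above symmetries and differentials, and with $\mu$ homologous to the corolla. Each component of $\cG((\bZ/3))$ has a single object, so $\mu$ equals the corolla.

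\textbf{Third}, we show that such chains do not exist. Project $\alpha$ and $\beta$ to the components of the standard cyclic orders. This preserves the symmetry of $\alpha$ and both equations.

Let $\phi$ be the flip $(12|30)\to(01|23)$. Then $\alpha-\phi$ is a cycle, so modulo boundaries $\alpha=\phi+k\zeta$ for some $k\in\kk$. Rotation sends $\phi$ to its inverse, which is $-\phi$ modulo boundaries. It fixes the class of $\zeta$. Since rotation sends $\alpha$ to $-\alpha$, we conclude that $k=0$.

Consequently $\alpha\circ\mu$ equals the flip $T_0\to T_2$ modulo boundaries. The sum of its five rotations is homologous to the composite around the pentagon, which is $\zeta$. The class of $\zeta$ is nonzero, so this sum cannot equal $d\beta$. This contradiction proves that $C_*(\cX)$ is not formal.
\end{proof}

\end{document}
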